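# Geodesic holomorphic gradients and rigid torus actions on compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact Kähler manifolds carrying a nonconstant function with a geodesic, real-holomorphic gradient were classified by Derdzinski and Piccione under an integrability hypothesis. We remove that hypothesis. The manifolds are bundles over compact Kähler bases, with fibres from a list of ten types, and one formula gives all the metrics. This is the rank-one case of a classification, also proved here, of rigid Hamiltonian torus actions of arbitrary rank.

**Résumé.** Nous classifions, sans hypothèse d'intégrabilité, les gradients géodésiques holomorphes sur les variétés kählériennes compactes et, plus généralement, les actions hamiltoniennes rigides de tores de rang quelconque.

## Introduction

A gradient is called *geodesic* when its trajectories are geodesics up to parametrization. Following Derdzinski and Piccione [DP], we study

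> **(0.1)** triples $(M,g,\tau)$ in which $(M,g)$ is a compact Kähler manifold and $\tau$ is a nonconstant function with a geodesic, real-holomorphic gradient.

The gradient flow projects the set of regular points onto the two extremal levels of $\tau$. Denote these projections by $\pi^\pm$. The classification in [DP, Theorem 17.4] assumes that

$$\operatorname{Ker}d\pi^++\operatorname{Ker}d\pi^-\ \text{ is integrable},\tag{0.2}$$

and shows that $M$ is then a bundle of projective spaces.

Theorem 11.1 classifies all triples (0.1). Their manifolds are exactly the $\mathbb C^*$-equivariant bundles, over compact Kähler manifolds, with a fibre from Table 1 in Section 3. That fibre is

> **(0.3)** a projective space, a Grassmannian, an even-dimensional quadric, a spinor variety, a member of one of Pasquier's five horospherical families [P], or one further manifold of dimension eight.

Each metric arises from a rotationally invariant metric on $S^2$ by substituting two Hermitian forms into its potential. Condition (0.2) singles out the first entry of (0.3).

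The same method handles several gradients at once. Let a torus $\mathbb T$ act effectively on a compact Kähler manifold $(M,g)$ by holomorphic isometries, with a momentum map $\tau:M\to\mathfrak t^*$. As in [ACGT], we call the action, and the triple $(M,g,\tau)$, *rigid* if

> **(0.4)** the inner products of the gradients of the components of $\tau$ are constant on each level of $\tau$.

For a circle this is (0.1), up to a constant factor in $\tau$. Theorem 10.1 classifies rigid triples of every rank, including their metrics. Its algebraic ingredient is Theorem 6.1: if any two points of a compact Kähler manifold are joined by a chain of fibres of finitely many projective bundle structures, then the manifold is a product of a flag manifold and copies of one sevenfold.

Two special classes of rigid triples were classified earlier: those satisfying (0.2), in [DP], and the semisimple ones, by Apostolov, Calderbank, Gauduchon and Tønnesen-Friedman [ACGT]. Both papers also describe general rigid triples in terms of an undetermined quotient manifold. Section 8 rederives what we need of that description. The fibres (0.3) are *drums* in the sense of [ORSW], and the sevenfold is Kanemitsu's example [K].

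Known cases of Theorem 6.1 are listed in Remark 1.4. The latest is the classification of roofs in a preprint of Rampazzo and Zhang [RZ], which we invoke for one subcase in Section 5. We also borrow from [RZ] the proof of Lemma 4.1, the approach to Lemma 4.2, and the use of pointed lines and of families of lifts of a line. The induction in Section 6 develops the flag-bundle method of [ORS]. The solution of the Campana–Peternell conjecture announced by Jiang and Li [JL] is related but is not used; the tangent bundles in Theorem 6.1 need not be nef.

## 1. Preliminaries

Manifolds are connected, cohomology is rational unless stated otherwise, and pullback symbols are often omitted. We write $dd^c=\sqrt{-1}\,\partial\bar\partial$, and $\mathbb P(E)$ for the space of lines in $E$. A *flag manifold* is a quotient of a complex semisimple group by a parabolic subgroup.

A *ruling of dimension* $a\ge1$ of a compact Kähler manifold $X$ is a holomorphic bundle projection $p:X\to Y$ with fibre $\mathbb P^a$. Rulings with the same fibres are identified. We set $T_p=\operatorname{Ker}dp$, and call lines in the fibres *$p$-lines*.

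**Remark 1.1.** The following facts are standard.

- (a) A holomorphic surjection of compact Kähler manifolds is injective on cohomology. The image of a compact Kähler manifold under a holomorphic submersion is Kähler, by fibre integration.
- (b) A holomorphic foliation of a compact manifold with compact simply connected leaves consists of the fibres of a submersion (Reeb).
- (c) A proper holomorphic submersion with mutually biholomorphic fibres is locally trivial (Fischer–Grauert). Flag manifolds have no nontrivial small deformations (Bott).

**Remark 1.2.** Let $f:\mathbb P^1\to X$ be holomorphic. It defines a section of the pullback of the bundle $p$ under $p\circ f$, with normal bundle $f^*T_p$. The classes in $H_2(X)$ of any two sections differ by an integer multiple of the class of a $p$-line. If $f$ is *minimal* among the sections, Grothendieck's splitting theorem shows that the pullback is $\mathbb P(\mathcal O\oplus f^*T_p)$, with

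$$f^*T_p=\mathcal O(-e_1)\oplus\dots\oplus\mathcal O(-e_a),\qquad e_i\ge0.\tag{1.1}$$

The minimal sections then sweep out $\mathbb P^1\times\mathbb P^j$, where $j$, the *nullity* of $f$, is the number of zeros among the $e_i$.

If $q\ne p$ is another ruling, every $q$-line is minimal, and the other minimal sections are $q$-lines too. In fact, a Kähler class of the base of $q$ is zero on $q$-lines, positive on $p$-lines, and nonnegative on all curves.

**Remark 1.3.** Let $a\ge2$ and let $T'\subset T_p$ be a subbundle of corank one. On a fibre, $T_p/T'=\mathcal O(k)$ with $c_a(\Omega(k))=0$, so that $k=2$ and $a$ is odd. Thus $T'$ is given on each fibre by a symplectic form, unique up to a factor. Over a $q$-line, $\mathcal O\oplus T_p$ therefore has a nondegenerate skew form with values in $T_p/T'$. Consequently,

$$\deg(T_p/T')=-\frac{2(e_1+\dots+e_a)}{a+1},\quad\text{and }\ 0,e_1,\dots,e_a\ \text{ are symmetric about their mean.}\tag{1.2}$$

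**Remark 1.4.** We use three classification theorems for a projective manifold $X$ of Picard number $\rho$.

- (a) If $X$ has $\rho$ rulings of dimension one with linearly independent fibre classes, it is a flag manifold [OSW, Theorem A.1].
- (b) Let $\rho=2$ and let $p\ne q$ be rulings. If $T_p$ has the same splitting type on all $q$-lines, and $T_q$ on all $p$-lines, then $X$ is a flag manifold [ORS, Theorem 3.2].
- (c) Let $X$ be Fano with $\rho=2$, having two rulings of the same dimension $a$, and let $c_1(X)$ be divisible by $a+1$. Then $X$ is a flag manifold or one specific sevenfold [RZ, Theorem A].

**Remark 1.5.** Let $Y$ be a projective manifold with $b_2=1$, and $y$ an ample rational class with integer degrees on rational curves. Suppose that $c_1(Y)=\iota y$ with $\iota\ge3$, and fix a component of the space of rational curves of degree one that covers $Y$.

Its members through a general point form, after normalization, a smooth projective scheme $H$ of pure dimension $\iota-2$. Their tangent directions define a finite morphism from $H$ to the projectivized tangent space [Ke]. Let $\psi$ be the pullback of the hyperplane class.

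- (a) If $2\,\mathrm{ch}_2(Y)=\kappa y^2$, then $2c_1(H)=(\kappa+\iota-2)\psi$ [AC, Proposition 1.3].
- (b) If the image of $H$ is a linear subspace, then $Y=\mathbb P^{\iota-1}$ and $y$ is the hyperplane class. This is [Ar, Theorem 1.1] for Picard number one.

## 2. Chains of fibres

Let $p_i$, $i\in I$, be finitely many rulings of a compact Kähler manifold $X$, with vertical bundles $T_i$. A *chain* is a finite sequence of points in which any two consecutive ones lie in a fibre of some $p_i$. The resulting equivalence classes are the *$I$-classes*. If there is only one, $X$ is *chain-connected*. For projective versions of the next lemma, see [K] and [RZ].

**Lemma 2.1.**

- (a) *The $I$-classes are the fibres of a holomorphic submersion onto a compact Kähler manifold $X/I$. Its vertical bundle $T_I$ is spanned everywhere by iterated brackets of local sections of the $T_i$.*
- (b) *Each class $X_0$ is projective and simply connected, all its cohomology is of type $(k,k)$, and the $p_i$-lines span $H_2(X_0)$. Conversely, if these lines span $H_2(X)$, then $X$ is chain-connected.*
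- (c) *A cohomology class of positive degree on $X_0$ which is a pullback under every $p_i$ vanishes.*
- (d) *Given $x_0,x\in X_0$, some holomorphic family of chains joins $x_0$ to all points of $X_0$ near $x$.*

*Proof.* Let $C_k$ be the manifold of chains $(x_0,\dots,x_k)$ that use the rulings in a fixed cyclic order. Both $x_0$ and $x_k$ make it an iterated projective bundle over $X$. The images of the $C_k$ in $X\times X$ are irreducible analytic sets. They increase with $k$, and so they stabilize. Fix a large $k$. The class of $x$ is then the image of the fibre $C_k(x)=\{x_0=x\}$ under $x_k$.

The dimension of this class is upper semicontinuous in $x$, being a fibre dimension of a proper map. It is also lower semicontinuous, being the maximal rank of $x_k$ on $C_k(x)$. Hence it is constant.

Through every chain passes a local submanifold of $C_k$ on which $x_0$ and $x_k$ are open embeddings. It defines a local biholomorphism of $X$ that preserves each class and takes one end of the chain to the other. The classes are therefore smooth. Their tangent spaces form a holomorphic subbundle near the end of a chain of maximal rank, and hence everywhere. The same local biholomorphisms, applied after a chain of maximal rank, give (d).

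Since $C_k(x)$ is compact and simply connected, it maps onto the universal cover of $X_0$. By Remark 1.1(a), both $X_0$ and this cover have only cohomology of type $(k,k)$. So they are projective with $\chi(\mathcal O)=1$, and the cover is trivial. Remark 1.1 now gives the submersion in (a).

The sheaf spanned by the brackets is coherent and invariant under the flows of sections of the $T_i$. It thus has constant rank along each class, and the Frobenius theorem shows that it is all of $T_I$.

The space $H_2(C_k(x))$ is spanned by curves on which $x_j=\dots=x_k$ runs over a line, the earlier points being fixed. Hence lines span $H_2(X_0)$. If they span $H_2(X)$, a Kähler class of $X/I$ pulls back to zero, so $X/I$ is a point. This proves (b).

A class as in (c) has equal pullbacks to $C_k(x)$ under the constant map $x_0$ and the surjection $x_k$, so it is zero. ∎

Two rulings *commute* if their classes are products $\mathbb P^a\times\mathbb P^b$.

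**Lemma 2.2.** *Let the lines of rulings indexed by a disjoint union $I\cup J$ form a basis of $H_2(X)$. If $p_i$ and $p_j$ commute for all $i\in I$ and $j\in J$, then $X=X/I\times X/J$.*

*Proof.* As $T_i\oplus T_j$ is integrable, $T_i$ has local frames of $p_j$-projectable fields. Brackets of projectable fields are projectable, so that $[T_j,T_I]\subset T_I+T_j$. The same holds with $I$ and $J$ exchanged. Lemma 2.1(a) now gives $T_I+T_J=TX$.

Thus $X\to X/I\times X/J$ is a submersion. It contracts no curve, by Lemma 2.1(b) and linear independence. It is therefore a covering of a simply connected manifold. ∎

## 3. Examples: Standard manifolds

Let $Q^5$ be the quadric of null lines in the complexified imaginary octonions, and set

$$X_7=\{([u],[w])\in Q^5\times Q^5:\ uw=0\}.\tag{3.1}$$

Both projections are rulings of dimension two. This is the exceptional sevenfold of Remark 1.4(c), the projectivized Ottaviani bundle [K]. It contains the diagonal, which is a section of both rulings.

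**Remark 3.1.** Every automorphism of $X_7$ preserving both rulings lies in $G_2$, and so preserves the diagonal.

Indeed, the group of such automorphisms acts on each $Q^5$ through a subgroup of $\mathrm{SO}_7$ containing the maximal subgroup $G_2$. It preserves a five-dimensional family of planes, whereas $\mathrm{SO}_7$ is transitive on the six-dimensional family of all planes. So the group lies between the diagonal $G_2$ and $G_2\times G_2$, and the latter does not preserve $X_7$.

We call $X_0$ *standard* if it is a product of a flag manifold and some number of copies of $X_7$, and all its elementary contractions are rulings. A point is allowed. For a flag manifold the condition can be read from its marked Dynkin diagram: after deleting all marked nodes but one, the remaining node must be an end of a component of type $A$, or the first node of a component of type $C$.

A standard manifold has $b_2(X_0)$ rulings $p_i$, and $H^2(X_0,\mathbb Z)$ has a basis of line bundles $H_i$ dual to the $p_i$-lines. Put $V_i=H^0(X_0,H_i)^*$. The associated map $x\mapsto x_i\in\mathbb P(V_i)$ embeds the fibres of $p_i$ linearly and is constant on those of the other rulings. For every set $I$ of indices,

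$$(x_j)_{j\notin I}\ \text{ embeds }\ X_0/I\ \text{ in }\ \textstyle\prod_{j\notin I}\mathbb P(V_j).\tag{3.2}$$

Table 1 lists the standard manifolds with two rulings $p,q$, of dimensions $a,b$, up to their order; cf. [ORS, Remark 3.3] and [P]. Here $\mathcal T$, $\Omega$ and $\mathcal N$ are the tangent, cotangent and null-correlation bundles. The entries describing $T_p$ and $T_q$ come from the tautological bundles or, for $F_4$ and $G_2$, from the Cartan matrix. The last column is explained in Section 11.

**Table 1.**

| | $X_0$ | $a,\ b$ | $T_p$ on a $q$-fibre | $T_q$ on a $p$-fibre | $M_0$ |
|---|---|---|---|---|---|
| 1 | $\mathbb P^a\times\mathbb P^b$ | $a,\ b$ | $\mathcal O^a$ | $\mathcal O^b$ | $\mathbb P^{a+b+1}$ |
| 2 | $A_n(k,k+1)$, $0<k<n$ | $k,\ n-k$ | $\mathcal O(-1)^a$ | $\mathcal O(-1)^b$ | $\mathrm{Gr}_{k+1}\mathbb C^{n+2}$ |
| 3 | $A_n(1,n)$, $n\ge3$ | $n-1,\ n-1$ | $\Omega(1)$ | $\Omega(1)$ | $Q^{2n}$ |
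| 4 | $D_n(n-1,n)$, $n\ge4$ | $n-1,\ n-1$ | $\mathcal T(-2)$ | $\mathcal T(-2)$ | $\mathrm{SO}(2n+2)/\mathrm U(n+1)$ |
| 5 | $C_n(k,k+1)$, $0<k<n$ | $k,\ 2n-2k-1$ | $\mathcal O(-1)^a$ | $\mathcal O(-1)^{b-1}\oplus\mathcal O(-2)$ | odd symplectic Grassmannian $\mathrm{IG}_{k+1}\mathbb C^{2n+1}$ |
| 6 | $B_n(n-1,n)$, $n\ge3$ | $1,\ n-1$ | $\mathcal O(-1)$ | $\mathcal O(-2)^b$ | dimension $n(n+3)/2$ |
| 7 | $B_3(1,3)$ | $3,\ 2$ | $\mathcal T(-2)\oplus\mathcal O(-1)$ | $\mathcal N(-1)$ | dimension 9 |
| 8 | $F_4(2,3)$ | $2,\ 2$ | $\mathcal O(-1)^2$ | $\mathcal O(-2)^2$ | dimension 23 |
| 9 | $G_2(1,2)$ | $1,\ 1$ | $\mathcal O(-1)$ | $\mathcal O(-3)$ | dimension 7 |
| 10 | $X_7$ | $2,\ 2$ | degree $-2$ | degree $-2$ | dimension 8 |

Only row 1 has $\dim X_0\le a+b$, and only row 10 has $a=b=2$ and $\dim X_0=7$. In rows 5 and 7, the first summand of the displayed direct sum is the restriction of an invariant subbundle on $X_0$.

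## 4. Numerical properties of two rulings

In Sections 4 and 5, $X$ is chain-connected by two distinct rulings $p:X\to Y$ and $q:X\to Z$, of dimensions $a$ and $b$. We set $n=a+1$ and $m=b+1$. Every statement has a *mirror*, obtained by exchanging $p$ and $q$.

By Lemma 2.1, $b_2(Y)=b_2(Z)=1$. Let $y\in H^2(Y)$ have degree one on $q$-lines, and let $z\in H^2(Z)$ have degree one on $p$-lines. Remark 1.2 gives integers $r,s\ge0$ with

$$c_1(T_p)=nz-sy,\qquad c_1(T_q)=my-rz,\qquad c_1(X)=my+nz,\qquad c_1(Y)=(m+s)y.\tag{4.1}$$

In rational cohomology every projective bundle obeys the usual formulae for a projectivized vector bundle. There are thus formal roots $z_0,\dots,z_a$, with symmetric functions in $H^*(Y)$, such that

$$H^*(X)=H^*(Y)[z]\big/\textstyle\prod(z-z_i),\qquad \mathrm{ch}(T_p)=\sum e^{z-z_i}-1,\qquad\sum z_i=sy.\tag{4.2}$$

Their mirrors are denoted by $y_0,\dots,y_b$. Computing $\mathrm{ch}(TX)$ in two ways gives

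$$\mathrm{ch}(T_p)+\mathrm{ch}(TY)=\mathrm{ch}(T_q)+\mathrm{ch}(TZ).\tag{4.3}$$

The Euler characteristic $\chi(X)$ is positive, and we put $\langle\alpha\rangle=\chi(X)^{-1}\int_Xc(X)\alpha$, with $c$ the total Chern class. The class $p_*(c(T_p)z^k)$ is the coefficient of $t^{-k-1}$ in the expansion of $\prod\bigl(1+(t-z_i)^{-1}\bigr)$ at infinity. For $k=0,1,2$ it equals, respectively,

$$n,\qquad \tbinom n2+\textstyle\sum z_i,\qquad \tbinom n3+a\sum z_i+\sum z_i^2 .$$

Since $c(X)=c(T_p)c(Y)$, the projection formula yields

$$n\langle z\rangle=\tbinom n2+s\langle y\rangle,\qquad n\langle yz\rangle=\tbinom n2\langle y\rangle+s\langle y^2\rangle,\qquad n\langle z^2\rangle=\tbinom n3+as\langle y\rangle+\bigl\langle\textstyle\sum z_i^2\bigr\rangle.\tag{4.4}$$

**Lemma 4.1.** *One has $rs<mn$. Moreover, $y$ and $z$ have integer degrees on all rational curves in $Y$ and $Z$.*

*Proof.* We follow the argument given in [RZ, Lemma 2.4] for $a=b$. Choose homogeneous generators $y,u_1,u_2,\dots$ of $H^*(Y,\mathbb C)$ and $z,v_1,v_2,\dots$ of $H^*(Z,\mathbb C)$, of positive degrees. Regard them as coordinates on a weighted affine space.

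By (4.2), the ideal of their relations in $H^*(X,\mathbb C)$ has a finite set $S$ of homogeneous generators of three kinds:

- polynomials in $(y,u)$;
- one polynomial $z^n-syz^{n-1}+\cdots$ in $(y,u,z)$;
- one polynomial $v_j-g_j(y,u,z)$ for each $j$.

Let $S'$ be the mirror set. Each of $S$ and $S'$ has the origin as its only common zero. Hence the sets $D_\varepsilon=\{|h|\le\varepsilon\text{ for all }h\in S\cup S'\}$ are compact neighborhoods shrinking to the origin. Let $\eta_\varepsilon,\zeta_\varepsilon>0$ be the maxima of $|y|,|z|$ on $D_\varepsilon$, the first being attained at $w$.

Counted with multiplicity, there are $n$ points $w'$ at which $y$, $u$ and all $h\in S$ take the same values as at $w$. Their $z$-coordinates add up to $s\,y(w)$, and they tend to the origin with $\varepsilon$. Any $h'\in S'$ equals $\sum_{h\in S}c_hh$ with polynomial coefficients, so

$$|h'(w')-h'(w)|\le\varepsilon\textstyle\sum|c_h(w')-c_h(w)|=o(\varepsilon).$$

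A weighted dilation by a factor $1-o(1)$ therefore moves $w'$ into $D_\varepsilon$. This gives $s\eta_\varepsilon\le(n+o(1))\zeta_\varepsilon$. Combined with its mirror, it shows that $rs\le mn$. Equality is impossible, because (4.4) and its mirror give

$$(mn-rs)\langle y\rangle=n\tbinom m2+r\tbinom n2>0.$$

By (4.1), one of $T_p,T_q$ now has positive degree on any given rational curve in $X$. Passing to a minimal section lowers one of the two nonnegative degrees of $y,z$ by a positive integer and keeps the other. After finitely many steps we reach a constant map, so both degrees were integers. Finally, rational curves in $Y$ and $Z$ lift to $X$. ∎

**Lemma 4.2.** *Let $b+s\ge2$.*

- (a) *If $\dim Y=b+s$, or if $2\,\mathrm{ch}_2(Y)=\kappa y^2$ with $\kappa\ge m+s$, then $Y=\mathbb P^{b+s}$, with hyperplane class $y$.*
- (b) *If $Y=\mathbb P^{b+s}$, with hyperplane class $y$, then $mns=r\bigl(an+s(b+s)\bigr)$. If also $b=1$, then $r=1$ and $s\in\{a,a+1\}$.*

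*Proof.* The bundle $TX$ is globally generated on every $q$-line. So these lines project to free curves of degree one in $Y$, all lying in one covering component of the space of rational curves. By Lemma 4.1, Remark 1.5 applies to this component, with $\iota=m+s$.

The scheme $H$ is connected. Indeed, the pointed $q$-lines form a bundle over $Y$ with connected fibres. They provide a section of the finite map in the Stein factorization of the evaluation map, whose source is irreducible.

If $\dim Y=b+s$, then $H$ maps onto the whole projectivized tangent space. If $\kappa\ge\iota$, then $c_1(H)=t\psi$ with $t\ge\dim H+1$, and the Kobayashi–Ochiai theorem makes $H$ a projective space with hyperplane class $\psi$. In both cases Remark 1.5(b) gives (a).

In (b), $\langle y\rangle=(b+s)/2$. Eliminating $\langle z\rangle$ between the first equality of (4.4) and its mirror gives the stated formula. For $b=1$ it reads

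$$2ns=r\bigl(2ns+(s-a)(s-a-1)\bigr).$$

Since $s>0$ and $(s-a)(s-a-1)\ge0$, the last claim follows. ∎

## 5. Manifolds with two rulings

**Proposition 5.1.** *A compact Kähler manifold chain-connected by two distinct rulings appears in Table 1.*

*Proof.* We show that $X$ is a flag manifold or $X_7$.

**Case 1: all $p$-lines and $q$-lines have nullity zero.** Then $s\ge a$ and $r\ge b$. By Lemma 4.1 we may assume that $r=b$, and then $s\le2a+1$. The bundle $T_q$ equals $\mathcal O(-1)^b$ on every $p$-line, and hence on every $p$-fibre. We claim that

$$\text{if some }e_i\text{ in (1.1) equals }1\text{ on some }q\text{-line, then }s\le a+1.\tag{5.1}$$

Granting this, either $s\le a+1$ and always $e_i\ge1$, or $s\le2a+1$ and always $e_i\ge2$. In both cases $s=\sum e_i$ determines the splitting type, and Remark 1.4(b) applies.

To prove (5.1), consider the manifold $\mathbb P(T_q)$ of pointed $q$-lines. Forgetting the point is a ruling $q'$ of dimension one, whose vertical bundle is the tautological line bundle. Over a $p$-fibre, $\mathbb P(T_q)$ is $\mathbb P^a\times\mathbb P^{b-1}$. The factors $\mathbb P^a$ form a ruling $p'$, with $T_{p'}$ the pullback of $T_p$. Replacing $X$ by the $\{p',q'\}$-class containing the given line, we may thus assume that $b=r=1$.

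Now $b_4(X)=b_4(Z)+1$. Lemma 2.1(c) gives $H^4(Y)\cap H^4(Z)=0$, and so $H^4(Y)=\mathbb Qy^2$. Write $\sum z_i^2=ey^2$ and $2\,\mathrm{ch}_2(Y)=\kappa y^2$.

The summand $\mathcal O(-1)$ gives a map from the surface $S=\mathbb P(\mathcal O\oplus\mathcal O(-1))$ to $X$. On $S$ one has $y^2=0$ and $yz=z^2=1$. The map $S\to Z$ contracts the negative section, so it factors through $\mathbb P^2$. On the threefold $W=\mathbb P^2\times_ZX$,

$$z^3=0,\qquad yz^2=1,\qquad y^2z=r=1.$$

Comparing these numbers, we see that the image of $S$ in $W$ has class $y$. Hence $y^3=0$ on $W$.

Both projections of $W$ therefore have dimension at most two, and (4.3) gives $\mathrm{ch}_3(T_p)=\mathrm{ch}_3(T_q)$ on $W$. This reads $(e-s)/2=-1$. Multiplying the $\mathrm{ch}_2$ part of (4.3) by $2z$ and integrating over $W$, we also get $e-2s+\kappa=0$. So $\kappa=s+2=m+s$, and Lemma 4.2 proves (5.1).

**Case 2: some line has positive nullity.** Remark 1.2 gives a map $\mathbb P^1\times\mathbb P^1\to X$ on which $yz=1$, while $H^4(Y)$ and $H^4(Z)$ vanish. Evaluating (4.3) on it shows that $r=s$. If $s\le1$, the splitting types are constant and Remark 1.4(b) applies.

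Assume then that $s\ge2$ and, by symmetry, that $a\ge b$. Lemma 4.1 gives $s\le a$. Also $b\ge2$, since for $b=1$ the relation $(y-y_0)(y-y_1)=0$ would give $r=0$ on our surface.

Next, $b_4(X)=b_4(Y)+2=b_4(Z)+2$, while the direct sum $H^4(Y)\oplus H^4(Z)$ does not contain $yz$. Hence $b_4(Y)=b_4(Z)=1$, and we may write

$$\textstyle\sum z_i^2=(s-2d)y^2,\qquad\sum y_i^2=(s-2d')z^2.$$

On a plane in a $q$-fibre the first expression equals $s^2-2c_2(T_p)$. So $d$ is an integer, and likewise $d'$. On the same plane, (4.3) gives $2\,\mathrm{ch}_2(Y)=(m-s+2d)y^2$.

We claim that

$$d<s\quad\text{and}\quad d'<s.\tag{5.2}$$

Otherwise Lemma 4.2(a) or its mirror gives $\dim X=a+b+s$, and hence $Y=\mathbb P^{b+s}$. Lemma 4.2(b) then reads $n(m-a)=s(b+s)$, which is impossible for $a\ge b$ and $s\ge2$.

A $q$-line of nullity at least two would give a map $\mathbb P^1\times\mathbb P^2\to X$. On it, the $\mathrm{ch}_3$ part of (4.3) reads $-s=s-2d'$, contrary to (5.2). So all $q$-lines have nullity at most one.

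**Case 2a: all $q$-lines have nullity one.** The trivial summand in (1.1) defines a holomorphic map $\phi:\mathbb P(T_q)\to\mathbb P(T_p)$ over $X$. Move a pointed $q$-line through its pencil of minimal sections, keeping the $p$-image of the point fixed. The resulting curves foliate $\mathbb P(T_q)$ holomorphically, and project isomorphically onto $p$-lines. They thus form a ruling $\lambda$, with $T_\lambda=\phi^*\mathcal O(-1)$.

Over a $p$-fibre, $\mathbb P(T_q)$ is chain-connected by the projection onto $\mathbb P^a$ and by $\lambda$. For this pair the numbers $(a,b,s,r)$ become $(b-1,1,a-1,k)$, where $k$ is the degree of $\phi$ on the fibres. Lemma 4.2(b) gives $k=1$ and $b\in\{a-1,a\}$. In particular, $\phi$ is a fibrewise linear embedding.

If $b=a$, then $T_p$ is a twist of $T_q$. Both splitting types are then constant, and Remark 1.4(b) applies.

If $b=a-1$, the image of $\phi$ gives a subbundle of corank one in $T_p$. As $s\le a$, the sequence in (1.2) is $0,0,1,\dots,1$ or $0,0,1,\dots,1,2$. Its symmetry forces $a=3$ and $b=2$. Now $\mathbb P(T_q)$ has three independent rulings of dimension one: $\lambda$, forgetting the point, and forgetting the line. By Remark 1.4(a) it is a flag manifold, and so is its contraction $X$.

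**Case 2b: some $q$-line has nullity zero.** Then $s=a$, and Lemma 4.1 gives $b\ge a-1$. If $b=a$, then $y+z=c_1(T_p)+c_1(T_q)$ is an integral ample class with $c_1(X)=(a+1)(y+z)$, so Remark 1.4(c) applies.

It remains to exclude $b=a-1$, that is, $n=s+1$ and $m=s\ge3$. On a plane containing a $q$-line of nullity zero, $T_p(1)$ has $c_2=d$. It is trivial on that line, hence semistable, so $d\ge0$ by Bogomolov's inequality.

Put $P=s(s-1)(12s-1)$ and $R=12s^2-s+1$. Equations (4.4) and their mirrors give $\langle z\rangle=s^2$ and $\langle y\rangle=s^2+(s-1)/2$, and then

$$\langle z^2\rangle=\frac{s\langle y^2\rangle}{s+1}+\frac{s(3s-1)}4,\qquad24d\,\langle y^2\rangle=(s+1)P,\qquad12(2d'+1)\langle z^2\rangle=s(P+R).$$

Thus $d\neq0$, so that $1\le d\le s-1$, and

$$\frac{P+R}{2d'+1}-\frac P{2d}=9s-3.\tag{5.3}$$

In particular $2d'+1>0$. If $d'<d$, the left side of (5.3) is at least

$$\frac R{2d-1}+\frac P{2d(2d-1)}>6s+3s.$$

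If $d'\ge d$, then, since $R<12s^2$ and $P>7s^3$, it is at most

$$\frac{2dR-P}{2d(2d+1)}\le\frac{R^2}{4P}<6s.$$

Both estimates contradict (5.3). ∎

## 6. Manifolds with any number of rulings

**Theorem 6.1.** *A compact Kähler manifold $X$ chain-connected by finitely many rulings is standard, and these rulings are all of its elementary contractions.*

*Proof.* It suffices to show that $X$ is a product of a flag manifold and copies of $X_7$, since such a product has only $b_2(X)$ elementary contractions. By Lemma 2.1(b) we may discard some rulings and assume that the lines of the remaining $p_i$ form a basis of $H_2(X)$.

Let $a_i$ be their dimensions. We use induction on $\sum(a_i-1)$. When this is zero, Remark 1.4(a) applies. For each pair of indices, Proposition 5.1 and Remark 1.1(c) show that $X\to X/\{i,j\}$ is a locally trivial bundle with a fibre from Table 1.

*Suppose first that the $\{1,2\}$-classes are copies of $X_7$.* By Remark 3.1 their diagonals form a submanifold $D$ which is a section of both $p_1$ and $p_2$. Along $D$, both $T_1$ and $T_2$ are isomorphic to its normal bundle.

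Fix $j\ne1,2$, and let $-s_1,-s_2$ be the degrees of $T_1,T_2$ on a $p_j$-line. Lift the $p_1$-image of this line to $D$. By Remark 1.2, this adds to its class $k\ge0$ times that of a $p_1$-line. Hence

$$3k-s_1=-2k-s_2.$$

So $s_1\ge s_2$. By symmetry $s_1=s_2$, and $k=0$.

In a $\{1,j\}$-class $X'$, the section $D\cap X'$ has $b_2=1$ and contains a curve contracted by $p_j$. It therefore lies in a $p_j$-fibre. Thus $\dim X'\le a_1+a_j$, so that $p_1$ and $p_j$ commute. The same holds for $p_2$. By Lemma 2.2, $X$ is the product of $X_7$ and a class of the other rulings, to which the induction hypothesis applies.

*Suppose now that $X_7$ does not occur, and that $a=a_1\ge2$.* Let $T'$ be a subbundle of corank one in $T_1$ if there is one, and $T'=T_1$ otherwise. We claim that, on a fibre $\mathbb P^b$ of any other $p_j$,

$$T'\ \text{ is a twist of a trivial bundle, of }\Omega,\text{ of }\mathcal T,\text{ or, with }b=3,\text{ of }\mathcal N.\tag{6.1}$$

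If $T'=T_1$, this is read from Table 1. The two direct sums in rows 5 and 7 cannot occur there, since they would supply a global subbundle of corank one.

If $T'\ne T_1$, then $a$ is odd, which excludes $\mathcal N(-1)$. On $\mathbb P^b$, the bundle $T_1$ surjects onto a line bundle of the degree given by (1.2). No such surjection exists for $\Omega(1)$, for $\mathcal T(-2)$, or for $\mathcal O(-e)^a$ with $e>0$. In the remaining cases the kernel is $\mathcal O^{a-1}$, $\mathcal O(-1)^{a-1}$ or $\mathcal T(-2)$. This proves (6.1).

Let $U=\mathbb P(T')$. By (6.1), its part over a $p_j$-fibre is a product of projective spaces, or a manifold of point–hyperplane, point–line, or isotropic point–line flags. Each of these has a second ruling, of dimension at most $a_j$. By Remark 1.1(c), these second rulings form a ruling of $U$.

There are two more rulings. One is $U\to X$, of dimension at most $a-1$. The other, of dimension one, forgets the point on a pointed $p_1$-line tangent to $T'$.

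The lines of all these rulings form a basis of $H_2(U)$, and $\sum(a_i-1)$ has decreased. So $U$ is a product of the required kind. Its elementary contraction $X$ arises by contracting one factor, and is again such a product. ∎

## 7. Examples: Bundles of model manifolds

Our convention is that $\xi\in\mathfrak t$ acts by the field $J\nabla(\tau\cdot\xi)$, and lattice vectors generate $2\pi$-periodic flows. The construction uses three pieces of data.

**(i)** *A compact toric Kähler $\mathbb T$-manifold $W$.* Write its Delzant polytope as

$$\Delta=\{t\in\mathfrak t^*:\ L_i(t)=t\cdot\nu_i+c_i\ge0,\ \ i=1,\dots,N\},$$

with facets $F_i$ and primitive normals $\nu_i$. Let $K$ be the kernel of the homomorphism $(\mathbb C^*)^N\to\mathbb T^{\mathbb C}$ given by the $\nu_i$. Call $(w_1,\dots,w_N)$ *stable* if the facets with $w_i=0$ have a common point. Then $W$ is the quotient of the stable part of $\mathbb C^N$ by $K$.

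On the open orbit, the Kähler form and momentum map are $dd^c\Phi(\sigma)$ and $d\Phi(\sigma)$, where $\sigma=\sum\nu_i\log|w_i|^2$ and $\Phi:\mathfrak t\to\mathbb R$ has positive definite Hessian. For a face $F$, put $I_F=\{i:F\subset F_i\}$. In the affine chart of a vertex $v$, the potential $\Phi(\sigma)-v\cdot\sigma$ is a smooth function $\Phi_v$ of the squared moduli of the coordinates, which are indexed by $I_v$.

**(ii)** *A standard manifold $X_0$, whose rulings are labelled by distinct indices from $\{1,\dots,N\}$ so that $p_i$ and $p_j$ commute whenever $F_i$ meets $F_j$.* For an unused index, $H_i$ is trivial and $V_i=\mathbb C$. The *model manifold* is

$$M_0=\{\text{stable }w\in V_1\oplus\dots\oplus V_N:\ \text{for some }x\in X_0,\ w_i\in x_i\text{ for all }i\}\big/K.\tag{7.1}$$

It is closed in the projective toric manifold obtained from all stable $w$, and $\mathbb T^{\mathbb C}$ acts on it. Its open part $\{\text{all }w_i\ne0\}$ is a principal $\mathbb T^{\mathbb C}$-bundle over $X_0$, of degree $-\nu_i$ on $p_i$-lines.

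For a vertex $v$, the $I_v$-classes are products of projective spaces, by Lemma 2.2. In view of (3.2), the chart $\{w_j\ne0\text{ for }j\notin I_v\}$ is therefore the total space of a vector bundle $\bigoplus_{i\in I_v}E_i$ over $X_0/I_v$. In particular, $M_0$ is smooth.

Let $\Gamma$ be the group of $\mathbb T$-equivariant biholomorphisms of $M_0$. Each of them induces an automorphism of $X_0$ that preserves every ruling, and hence every $H_i$. Those inducing the identity lie in $\mathbb T^{\mathbb C}$. So $\Gamma$ is the stabilizer of $M_0$ in $\bigl(\prod\mathrm{GL}(V_i)\bigr)/K$.

**(iii)** *A holomorphic bundle $M\to B$ with fibre $M_0$ and structure group $\Gamma$, over a compact Kähler manifold $B$, possibly a point.*

Over a trivializing open set $B'\subset B$, let $A_i$ be Hermitian forms on the $V_i$, depending smoothly on the point of $B'$. They need not be definite. We call them *admissible* if each $A_i$ is positive on all the lines $x_i$ and, for every vertex $v$, the form

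$$\omega_v=\textstyle\sum_jL_j(v)\,dd^c\log A_j\quad\text{is positive on }B'\times X_0/I_v.\tag{7.2}$$

We then set

$$\sigma=\textstyle\sum\nu_i\log A_i(w_i),\qquad\omega=dd^c\Bigl[\Phi(\sigma)+\sum c_i\log A_i(w_i)\Bigr],\qquad\tau=d\Phi(\sigma).\tag{7.3}$$

**Theorem 7.1.** *For admissible forms, (7.3) defines a Kähler form on $B'\times M_0$ and a momentum map satisfying (0.4). For any data (i)–(iii), the manifold $M$ carries a rigid triple which is locally of this form.*

*Proof.* In the chart of $v$, expressing all $\nu_j$ in the basis $(\nu_i)_{i\in I_v}$ gives

$$\sigma=\textstyle\sum_{i\in I_v}\nu_i\log\rho_i,\qquad\omega=\omega_v+dd^c\Phi_v(\rho),\tag{7.4}$$

where $\rho_i$ is a squared Hermitian norm on $E_i$. So $\omega$ and $\tau$ are smooth.

Let $t=\tau(x)$ lie in the relative interior of a face $F$, and let $v$ be a vertex of $F$. Then $x$ lies in the submanifold $M_F=\{\rho_i=0\text{ for }i\in I_F\}$. Invariance under the isotropy group of $x$ makes $T_xM_F$ and the $E_i$, $i\in I_F$, mutually $\omega$-orthogonal. On such an $E_i$ the form $\omega$ is positive, because $\partial\Phi_v/\partial\rho_i>0$ by positivity of the toric metric.

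On $M_F$, the chain rule writes $\omega$ as a sum of two terms. The first contains the Hessian of $\Phi_v$ in the remaining variables $\log\rho_i$. It is semipositive, and positive along the $\mathbb T^{\mathbb C}$-orbit. The second is $\sum L_j(t)\,dd^c\log A_j$, a combination with positive coefficients of the forms (7.2) over all vertices of $F$. By (3.2), it is positive on the orbit space $B'\times X_0/I_F$. Hence $\omega>0$.

Differentiating the potential along the orbits shows that $\tau$ is a momentum map. It also shows that the inner products in (0.4) are the same functions of $\tau$ as on $W$.

For the last claim, reduce $\bigl(\prod\mathrm{GL}(V_i)\bigr)/K$ smoothly to its maximal compact subgroup. This gives local positive definite forms $A_i$, determined up to factors $e^{k_i}$ with $k$ in the space $\mathfrak k=\{k:\sum k_i\nu_i=0\}$. Fix the factors by making the vector with entries $(\dim V_i)^{-1}\log\det A_i$ orthogonal to $\mathfrak k$.

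On overlaps, two such choices differ by factors with $k$ pluriharmonic and $\mathfrak k$-valued. Thus $\sigma$, $\omega$ and the $\omega_v$ are globally defined, and the $\omega_v$ are positive along the fibres over $B$.

Choose constants $\kappa_i$ with $\sum\kappa_iL_i=1$. Multiply $A_i$ by $e^{\kappa_ih}$, where $h$ is a local potential of a large multiple of a Kähler form on $B$. This preserves $\sigma$ and adds that multiple to $\omega$ and to each $\omega_v$, which gives (7.2). ∎

## 8. Consequences of rigidity

Let $(M,g,\tau)$ be a rigid triple, with Kähler form $\omega$. We use the following facts from [At] and [GS].

- The image $\Delta=\tau(M)$ is a convex polytope.
- The preimage $\Sigma_v$ of a vertex $v$ is a component of the fixed set, and its normal weights span the cone of $\Delta$ at $v$.
- The map $\tau$ sends each $\mathbb T^{\mathbb C}$-orbit, modulo $\mathbb T$, bijectively onto a convex set.

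For a circle, the next lemma follows from [DP, Theorem 14.2]. For higher rank, compare [ACGT].

**Lemma 8.1.** *The polytope $\Delta$ is that of a toric Kähler manifold $W$. In the notation of Section 7(i), $M$ is covered by invariant open sets $M_v$, indexed by the vertices, with the following properties.*

- (a) *$M_v$ is equivariantly biholomorphic to a vector bundle $\bigoplus_{i\in I_v}E_i$ over $\Sigma_v$, where $\nu_i$ acts by scalar multiplication on $E_i$ and trivially on the other summands.*
- (b) *$M'=\tau^{-1}(\operatorname{int}\Delta)$ is the subset of $M_v$ on which all components are nonzero.*
- (c) *On $M'$ one has $\tau=d\Phi(\sigma)$ for a map $\sigma:M'\to\mathfrak t$. Formulae (7.4) hold, with $\omega_v=\omega|_{\Sigma_v}$ and some squared Hermitian norms $\rho_i$ on the $E_i$.*

*Proof.* Let $\alpha$ run over the distinct normal weights at a point of $\Sigma_v$. In equivariant Darboux coordinates, $\tau=v+\frac12\sum|\xi_\alpha|^2\alpha$. The matrix of inner products in (0.4) has the leading term $\sum|\xi_\alpha|^2\alpha\otimes\alpha$. Rigidity therefore shows that $\sum k_\alpha\alpha=0$ implies $\sum k_\alpha\,\alpha\otimes\alpha=0$.

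The space of linear relations among the weights is thus invariant under $(k_\alpha)\mapsto((\alpha\cdot\xi)k_\alpha)$, for every $\xi\in\mathfrak t$. For generic $\xi$ this operator has distinct eigenvalues, so that space is spanned by coordinate vectors. As no weight is zero, there are no relations. The action being effective, the weights form a lattice basis, dual to $(\nu_i)_{i\in I_v}$. Hence $\Delta$ is Delzant.

Let $E_i$ be the weight bundles, and $\nu=\sum_{i\in I_v}\nu_i$. Define $M_v$ as the open dense set of points $x$ for which $\nu(\lambda)x$ tends to a point of $\Sigma_v$ as $\lambda\to0$ in $\mathbb C^*$. Near $\Sigma_v$ this $\mathbb C^*$-action is holomorphically linearizable, with weights $0$ and $1$. So

$$x\mapsto\frac d{d\lambda}\Big|_{\lambda=0}\nu(\lambda)x$$

is an equivariant map $M_v\to\bigoplus E_i$ which is biholomorphic near $\Sigma_v$, and hence everywhere. This gives (a).

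By (0.4), the regular points of $\tau$ form a union of levels, on which the gradients are $\tau$-projectable. Consequently, for regular points,

$$\tau(x)=\tau(x')\quad\text{implies}\quad\tau(\gamma x)=\tau(\gamma x')\ \text{ for all }\gamma\in\mathbb T^{\mathbb C}.\tag{8.1}$$

The regular points in $M_v$ are those with all components nonzero. They too form a union of levels, by (8.1), since $M_v$ contains the preimage of a neighborhood of $v$. Their orbits have open convex images, any two of which are equal or disjoint. By connectedness and density, each image is $\operatorname{int}\Delta$. This proves (b).

The closure of such an orbit meets each $M_v$ in a direct sum of lines. These charts define an equivariant immersion of the toric manifold $W$ of $\Delta$, which we give the induced metric. Every level of $\tau$ meets $W$. A level containing a fixed point consists of fixed points, so it lies over a vertex. The complement of $\bigcup M_v$ is thus compact, $\mathbb T^{\mathbb C}$-invariant and without fixed points. It is therefore empty.

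For $x=(\xi_i)\in M'$ one has

$$|\xi_i|^2=2\lim_{\lambda\to0}|\lambda|^{-2}L_i\bigl(\tau(\nu(\lambda)x)\bigr),$$

which depends only on $\tau(x)$, by (8.1). Define $\sigma$ by $\tau=d\Phi(\sigma)$. Then $\sigma-\sum\nu_i\log|\xi_i|^2$ is a function of $\tau$. It is constant on the open orbit of $W$, and hence on $M'$. This gives the first formula of (7.4), with $\rho_i$ a constant multiple of $|\xi_i|^2$.

The closed invariant $(1,1)$-form $\omega-dd^c\Phi_v(\rho)$ now has a constant momentum map. It is thus annihilated by the generators of $\mathbb T^{\mathbb C}$, and invariant under that group. Pulling it back by $\nu(\lambda)$ and letting $\lambda\to0$ identifies it with $\omega_v$. ∎

## 9. Hermitian forms

In this section $X_0$ is standard.

**Lemma 9.1.** *Let $f$ be a smooth map from $X_0$ to a real vector space. Suppose that its increments along the fibres of $p_i$ are multiples of a vector $L_i$, the $L_i$ being nonzero and pairwise independent. Fix $x_0\in X_0$. Then $f=f(x_0)+\sum f_iL_i$, where $f_i$ is smooth and constant on the fibres of $p_j$ for $j\ne i$. The $f_i$ depend smoothly on any parameters in $f$.*

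*Proof.* Join $x_0$ to $x$ by a chain, and let $f_i(x)L_i$ be the sum of the increments over its $p_i$-steps. We must show that these sums vanish for closed chains. For a closed chain using only two rulings, this follows from pairwise independence.

Steps in different factors of $X_0$ may therefore be interchanged, and it suffices to treat each factor separately. The factor $X_7$ has only two rulings.

A closed chain in a flag manifold lifts to a closed gallery in the building formed by the complete flags. Buildings are simply $2$-connected [R, Theorem 4.3]: a closed gallery can be reduced to a trivial one by successive changes inside residues of rank two. Such changes involve at most two rulings and so preserve our sums.

Smoothness follows from Lemma 2.1(d). ∎

The next lemma is a polarization statement, in the spirit of Calabi's diastasis [C].

**Lemma 9.2.** *Let $A$ be a smooth real section of $H_i\otimes\overline H_i$. Suppose that it is constant along the fibres of $p_j$ for $j\ne i$, and is a Hermitian form over each fibre of $p_i$. Then $A$ is induced by a unique Hermitian form on $V_i$.*

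*Proof.* Consider the following holomorphic linear system for sections of $H_i$: first derivatives vanish along the $p_j$-fibres, for $j\ne i$, and second derivatives in affine coordinates vanish along the $p_i$-fibres. It defines a coherent $\mathcal D$-module, whose characteristic variety annihilates all the vertical bundles.

Characteristic varieties are involutive [Ka], so this one also annihilates all iterated brackets. By Lemma 2.1(a), it lies in the zero section. The module is therefore a flat vector bundle [Ka], which is trivial since $X_0$ is simply connected.

Hence every smooth local solution is a combination of a basis $s_k$ of global holomorphic solutions, with antiholomorphic coefficients. In an antiholomorphic frame of $\overline H_i$, the section $A$ is such a solution. So $A=\sum s_k\overline{s'_k}$, with global holomorphic sections $s'_k$ of $H_i$.

Products of linearly independent holomorphic sections with their conjugates are linearly independent. This gives uniqueness and, as $A$ is real, Hermitian symmetry. ∎

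## 10. The classification theorem

**Theorem 10.1.** *A triple $(M,g,\tau)$ with a Hamiltonian torus action is rigid if and only if $M$ is equivariantly biholomorphic to a bundle built from data* (i)–(iii) *of Section 7, in such a way that the Kähler form and $\tau$ are given, locally over $B$, by (7.3) with admissible forms $A_i$. All data* (i)–(iii) *occur.*

*Proof.* By Theorem 7.1, only necessity remains. Lemma 8.1 provides (i).

*The bundle.* For each vertex $v$, the quotient $X=M'/\mathbb T^{\mathbb C}$ is the fibre product of the $\mathbb P(E_i)$ over $\Sigma_v$. So it is a compact Kähler manifold. Each $E_i$ of rank at least two defines a ruling $p_i$. This ruling does not depend on $v\in F_i$, since its fibres are the images of those of $x\mapsto\lim_{\lambda\to0}\nu_i(\lambda)x$.

The principal bundle $M'\to X$ has degree $-\nu_i$ on $p_i$-lines, so these rulings are distinct. Two facets that meet share a vertex, so their rulings commute. Let $X\to B$ be the quotient by all the rulings. By Theorem 6.1, its fibres are standard.

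The factors $X_7$ of a fibre correspond to the pairs of two-dimensional rulings with seven-dimensional classes. These pairs are the same for all fibres. The classes of the remaining rulings are flag manifolds, which are mutually biholomorphic by Remark 1.1(c). Thus $X\to B$ is locally trivial, with a fibre $X_0$ as in (ii). The maps $M_v\to\Sigma_v=X/I_v\to B$ combine into a map $M\to B$.

Over a small ball $B'$, identify $X$ with $B'\times X_0$. This product has $H^1(\mathcal O)=0$, so principal $\mathbb T^{\mathbb C}$-bundles on it are determined by their degrees on the lines. Over $B'$, we may therefore identify $M'$ with the open part of $B'\times M_0$.

In the charts of a vertex, the $i$th component of this identification is homogeneous of degree one in $E_i$ and of degree zero in the other summands. It is thus a vector-bundle isomorphism defined on $E_i$. So the identification extends to all of $B'\times M_0$, which gives (iii).

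*The metric.* Fix constant positive definite forms $A_i^0$ on the $V_i$, and put $\sigma^0=\sum\nu_i\log A_i^0$. Then $\sigma-\sigma^0$ is a function on $B'\times X_0$. By (7.4), the form $\beta=\omega-dd^c\Phi(\sigma)$ descends to $B'\times X_0$, and

$$\omega_v=\beta+dd^c(v\cdot\sigma).$$

For $v\in F_i$, the form $\omega_v$ vanishes on $p_i$-fibres, and $-v\cdot\nu_i=c_i$. So $\beta$ and $\sum c_i\,dd^c\log A_i^0$ have the same integrals over all lines. Since $H^1(\mathcal O)=0$, they differ by $dd^cf$ for a real function $f$.

Set $f^t=f+t\cdot(\sigma-\sigma^0)$. Then

$$\omega_v=\textstyle\sum L_j(v)\,dd^c\log A_j^0+dd^cf^v.$$

For a vertex $v\in F_i$, the function $f^v$ is therefore pluriharmonic, and hence constant, on $p_i$-fibres. These vertices affinely span the hyperplane $L_i=0$. So the increments of the affine function $t\mapsto f^t$ along $p_i$-fibres are multiples of $L_i$.

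The $L_i$ are pairwise independent and span all affine functions. Lemma 9.1 thus gives $f^t=\sum_{i=1}^NL_i(t)f_i$, with $f_i$ constant on $p_j$-fibres for $j\ne i$. The functions $A_i=e^{f_i}A_i^0$ satisfy (7.3) and (7.2).

Finally, let only $w_i$ vary, over a $p_i$-fibre. The other $A_j$ then remain constant. Comparing the expressions for $\sigma$ in (7.3) and Lemma 8.1(c), we see that $A_i$ is a constant multiple of the Hermitian form $\rho_i$. By Lemma 9.2, each $A_i$ comes from a unique family of Hermitian forms on $V_i$, which is then smooth. ∎

**Remark 10.2.** For a fixed $\Phi$ and trivialization, the $A_i$ are unique up to factors $e^{k_i}$, where the $k_i$ are functions on $B'$ with $\sum k_i\nu_i=0$ and $\sum k_ic_i$ pluriharmonic.

In fact, (7.3) gives these two conditions for the logarithms $k_i$ of the ratios. So $\sum k_iL_i$ is constant on $X_0$, while only its $i$th term can vary along a $p_i$-fibre.

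## 11. The case of one gradient

For a triple (0.1), $|\nabla\tau|^2$ is a function of $\tau$ and the flow of $J\nabla\tau$ is periodic [DP, Remark 11.1]. We multiply $\tau$ by a constant so that the least period is $2\pi$. The triple is then rigid. Conversely, a rigid circle action satisfies (0.1), by [DP, Lemma 4.1].

Now $\Delta=[\tau_-,\tau_+]$ has two disjoint facets, so $X_0$ is any standard manifold with at most two rulings. It appears in Table 1, provided that we allow $a,b\ge0$ in row 1. By (7.1),

$$M_0\subset\mathbb P(V_+\oplus V_-)\ \text{ is the union of the lines joining }x_+\text{ to }x_-,\ \text{ for }x\in X_0.$$

Rows 1–9 give the horospherical manifolds identified in [P], which are homogeneous in rows 1–4. Theorem 10.1 takes the following form.

**Theorem 11.1.** *The complex manifolds underlying the triples (0.1) are exactly the total spaces of holomorphic bundles over compact Kähler manifolds $B$, with a fibre $M_0$ from Table 1 and transition maps commuting with the $\mathbb C^*$-action.*

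*With $\tau$ normalized as above, the triples are exactly those given locally over $B$ by*

$$\omega=dd^c\Bigl[\Phi\Bigl(\log\frac{A_+}{A_-}\Bigr)+\tau_+\log A_--\tau_-\log A_+\Bigr],\qquad\tau=\Phi'\Bigl(\log\frac{A_+}{A_-}\Bigr).$$

*Here $dd^c\Phi(\log|\zeta|^2)$ is any rotationally invariant Kähler form on $\mathbb P^1$, and $(\tau_-,\tau_+)$ is the range of $\Phi'$. The $A_\pm$ are smooth families of Hermitian forms on $V_\pm$, positive on the lines $x_\pm$, such that $dd^c\log A_\pm>0$ on $B'\times\{x_\pm:x\in X_0\}$. Every such $\Phi$ occurs on every such bundle.*

**Corollary 11.2.** *Condition (0.2) holds if and only if $M_0$ is a projective space. It is automatic when $\dim_{\mathbb C}M\le3$, and in dimension four it can fail only on the quadric $Q^4$.*

*Proof.* Condition (0.2) says that the vertical bundles of the rulings span an integrable distribution. By Lemma 2.1(a), this means that $\dim X_0=a+b$, which selects row 1. In the other rows $\dim M_0\ge4$, with equality only for $\mathrm{Gr}_2\mathbb C^4=Q^4$. ∎

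**Remark 11.3.** No triple arising from row 10, with $B$ a point, has an automorphism group with an orbit of real codimension one. Such a group would act transitively on $X_7$, contrary to Remark 3.1. These triples therefore cannot be obtained from the cohomogeneity-one construction of [DP, Section 4].
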